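\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=4cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ricz}{\mathring{\Ric}}
\newcommand{\dv}{\,dv}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Mt}{\widetilde M}
\newcommand{\F}{\mathcal F}

\title[A short proof of sharp integral Ricci pinching]{A short proof of sharp integral Ricci pinching\\ by averaging on the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C24, 58J60}
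\keywords{Ricci curvature, integral pinching, fundamental group, invariant measure}

\begin{document}

\begin{abstract}
Wang and Wei proved that a closed connected three-manifold with $\int_MR\dv>0$, other than a spherical space form, satisfies
\[
\vol(g)\int_M|\Ricz|^2\dv\ge\frac16\Bigl(\int_MR\dv\Bigr)^2,
\]
with equality exactly for the quotients of round cylinders. We give a short proof of this theorem, including the equality case, by averaging over positive solutions of $\Delta u=cu$ on the universal cover. The only topological input is that the fundamental group is infinite, so the virtual Betti number theorem is no longer needed. The argument also extends their four-dimensional theorem to all infinite fundamental groups.
\end{abstract}

\maketitle

\section{Introduction}

A closed Einstein manifold of positive scalar curvature has finite fundamental group. It is natural to ask how far from Einstein a metric must be when the fundamental group is infinite, and whether $\Sph^{n-1}\times\Sph^1$ is the extremal case.

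In dimension four, Gursky~\cite{Gu} showed that $\int|\Ricz|^2\ge\frac1{12}\int R^2$ if the Yamabe constant and the first Betti number are positive. Here $\Ricz$ is the trace-free Ricci tensor. In dimension three, sphere theorems under integral pinching are due to Ge--Lin--Wang~\cite{GLW}, Catino--Djadli~\cite{CD} and Bour--Carron~\cite{BC}. Recently Wang and Wei obtained the following sharp result, in which only the total scalar curvature is assumed positive.

\begin{theorem}[Wang--Wei {\cite[Thm.~1.1]{WW}}]\label{thm:A}
Let $(M^3,g)$ be closed and connected, with $\int_MR\dv>0$. Unless $M$ is diffeomorphic to a spherical space form,
\begin{equation}\label{eq:main}
\vol(g)\int_M|\Ricz|^2\dv\ge\frac16\Bigl(\int_MR\dv\Bigr)^2,
\end{equation}
and the two sides agree precisely when $g$ is locally isometric to $\Sph^2(a)\times\R$ for some $a>0$.
\end{theorem}

The purpose of this paper is to give a simpler proof. As a by-product we obtain the next theorem, which is \cite[Thm.~1.3]{WW} when some finite cover of $M$ has $b_1>0$.

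\begin{theorem}\label{thm:B}
Let $(M^4,g)$ be closed and connected, with $\int_MR\dv>0$ and $\pi_1(M)$ infinite. Then
\begin{equation}\label{eq:main4}
\vol(g)\int_M|\Ricz|^2\dv\ge\frac1{12}\Bigl(\int_MR\dv\Bigr)^2.
\end{equation}
The two sides agree precisely when $R$ is constant and $[g]$ contains a metric locally isometric to $\Sph^3\times\R$.
\end{theorem}

\smallskip
\noindent{\it Comparison with Wang--Wei.}
The proof in \cite{WW} first passes to a finite cover with $b_1>0$. The existence of this cover rests on geometrization and on Agol's theorem~\cite{Ag}. Hodge theory and the principal eigenvalues of a family of non-self-adjoint operators then give two closed one-forms solving
\begin{equation}\label{eq:WW}
(\tfrac52+\tau)\dvg\eta+(1+\tau)|\eta|^2=R+\tau\bar R,
\end{equation}
where $\bar R$ is the mean of $R$ and $\tau$ is large. The inequality comes from expanding the square of $\Ricz-(\nabla\eta-\frac12\eta\otimes\eta)^\circ$. The equality case uses a fibration over the circle, a warped product decomposition, a second integral identity and the Kazdan--Warner identity.

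We keep their square, and change the rest in three ways.
\begin{enumerate}
\item We replace \eqref{eq:WW} by its formal limit $\dvg\eta+|\eta|^2=\bar R$ as $\tau\to\infty$, which appears in \cite{WW} as a consequence of equality. For $\eta=d\log u$ this is simply $\Delta u=\bar Ru$. The deficit in \eqref{eq:main} becomes a single square.
\item We do not require $\eta$ to be defined on a closed manifold. Integration by parts needs only a probability measure on solutions on the universal cover which is invariant under deck transformations. For any infinite fundamental group, such a measure is obtained by placing sources at random and letting their density tend to zero. This replaces both the finite cover and the eigenvalue problem.
\item In the equality case the functions $u^{-1/2}$ solve a linear Hessian equation. Through each point there is a totally geodesic surface on which two of them agree, and an ordinary differential equation on this surface determines the curvature at that point.
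\end{enumerate}
Like \cite{WW}, we use Perelman's elliptization theorem to see that $\pi_1(M)$ is infinite. The remainder of the proof uses only textbook facts.

Several of our tools have precedents. Limits of normalized Green functions are classical in Martin's theory; see \cite{Li} for a recent use on covers of four-manifolds. The zero-density limit is modelled on the construction of ideal Poisson--Voronoi tessellations~\cite{DCELU,FMW}. Totally geodesic zero sets are a standard tool for Hessian equations; see He--Petersen--Wylie~\cite{HPW}. The reduction from two solutions to an equation on a surface occurs in Lafontaine~\cite{La} and in \cite{WW}. We treat that equation by the rotation argument which Chen--Lu--Tian~\cite{CLT} used for Ricci solitons. Finally, \eqref{eq:QE} below is a quasi-Einstein equation. Colling and Dunajski~\cite[Cor.~2.7]{CoD} classified its closed non-exact solutions on closed three-manifolds. Our forms need not descend to a closed manifold, and we do not use their result.

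\medskip
\noindent{\it Organization of the rest of the paper.}
Section~\ref{sec:prelim} contains the notation and two standard lemmas. Section~\ref{sec:forms} gives the invariant measure and the integral identity. Theorem~\ref{thm:A} is proved in Section~\ref{sec:three}. Section~\ref{sec:four}, which is not needed for Theorem~\ref{thm:A}, treats dimension four.

\section{Preliminary}\label{sec:prelim}

Let $(M^n,g)$ be closed and connected, and let $\Mt$ be its universal cover, with the lifted metric and deck group $\Gamma$. One-forms are identified with vector fields, and $S^\circ$ is the trace-free part of a symmetric tensor $S$. We use the Bianchi identity $\dvg\Ric=\frac12dR$, equivalently $\dvg\Ricz=\frac{n-2}{2n}dR$, and the Bochner formula for closed one-forms,
\begin{equation}\label{eq:bochner}
\dvg(\nabla\eta)=d(\dvg\eta)+\Ric(\eta).
\end{equation}

Let $\Omega$ be the space of smooth closed one-forms on $\Mt$, with the metrizable topology of smooth convergence on compact sets. The group $\Gamma$ acts on $\Omega$ by pull-back. Call a function or vector field $F_\eta$ on $\Mt$ \emph{natural} if it is a linear combination of contractions of products of $g$, the curvature, $\eta$ and their covariant derivatives.

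\begin{lemma}\label{lem:stokes}
Let $\mu$ be a $\Gamma$-invariant Borel probability measure on $\Omega$ with compact support $\F$. If $F$ is natural, then $\E F:=\int F_\eta\,d\mu(\eta)$ descends to $M$. Moreover:
\begin{enumerate}
\item[(a)] $\int_M\E(\dvg X)\dv=0$ for every natural vector field $X$.
\item[(b)] If $F\ge0$ is a natural function and $\int_M\E F\dv=0$, then $F_\eta\equiv0$ for every $\eta\in\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\gamma^*F_\eta=F_{\gamma^*\eta}$, the average $\E F$ is $\Gamma$-invariant. As $\F$ is compact, we may differentiate under the integral sign. Hence $\E(\dvg X)=\dvg(\E X)$, and (a) is the divergence theorem on $M$. Part (b) holds because $F_\eta(x)$ is continuous in $(\eta,x)$.
\end{proof}

Fix $c>0$ and a nonzero $\varphi\in C_c^\infty(\Mt)$ with $0\le\varphi\le c$, whose support is so small that its $\Gamma$-translates are pairwise disjoint.

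\begin{lemma}\label{lem:G}
There are a smooth function $G>0$ on $\Mt$ and constants $C_k$ such that
\[
(c-\Delta)G=\varphi,\qquad \sum_{\gamma\in\Gamma}G\circ\gamma\le1,\qquad |\nabla^kG|\le C_kG\quad(k\ge1).
\]
\end{lemma}

\begin{proof}
Take the resolvent $G=\int_0^\infty e^{-ct}e^{t\Delta}\varphi\,dt$. The heat kernel is positive, is invariant under isometries and has mass at most one~\cite{Gr}. So $G>0$, and $\sum\varphi\circ\gamma\le c$ gives $\sum G\circ\gamma\le1$.

For $x$ outside a compact set, $\Delta G=cG$ on the unit ball about $x$. The Harnack inequality and the interior estimates~\cite{GT} then give $|\nabla^kG|(x)\le C_kG(x)$. The constants do not depend on $x$, because a deck transformation moves $x$ into a fixed compact set. On the excluded compact set, $|\nabla^kG|/G$ is bounded by continuity.
\end{proof}

\section{Random 1-forms and an integral identity}\label{sec:forms}

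Every $\eta\in\Omega$ can be written as $\eta=d\log u$ with $u>0$, and then $\dvg\eta+|\eta|^2=\Delta u/u$.

\begin{proposition}\label{prop:forms}
Suppose that $\Gamma$ is infinite, and let $c>0$. There is a $\Gamma$-invariant probability measure $\mu$ on $\Omega$ with compact support $\F$ such that every $\eta\in\F$ satisfies
\begin{equation}\label{eq:eta}
\dvg\eta+|\eta|^2=c.
\end{equation}
Moreover, $\F$ has at least two elements.
\end{proposition}

\begin{proof}
For a nonempty subset $A\subset\Gamma$, put
\[
u_A=\sum_{\gamma\in A}G\circ\gamma,\qquad \eta_A=d\log u_A .
\]
By Lemma~\ref{lem:G}, $0<u_A\le1$ and $G(\gamma y)\le e^{C_1d(x,y)}G(\gamma x)$. Hence the series converges smoothly on compact sets, uniformly in $A$, and $|\nabla^ku_A|\le C_ku_A$. Thus $\eta_A$ is continuous in $A$ for the product topology, and it is bounded in each $C^k$ norm independently of $A$. By the Arzel\`a--Ascoli theorem, the forms $\eta_A$ lie in a compact subset of $\Omega$.

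Given $0<\varepsilon<1$, choose $A$ at random by including each element of $\Gamma$ independently with probability $\varepsilon$. \emph{Since $\Gamma$ is infinite, $A$ is almost surely nonempty.} Let $\mu_\varepsilon$ be the law of $\eta_A$. It is $\Gamma$-invariant, because $u_A\circ\gamma=u_{A\gamma}$ and $A\gamma$ has the same law as $A$. By compactness, along some sequence $\varepsilon\to0$ the measures $\mu_\varepsilon$ converge weakly to an invariant probability measure $\mu$ with compact support $\F$.

Fix $x\in\Mt$. At most one $\gamma$ has $\varphi(\gamma x)\ne0$, so $\Delta u_A(x)=cu_A(x)$ with probability at least $1-\varepsilon$. The set of forms satisfying \eqref{eq:eta} at $x$ is closed and has $\mu_\varepsilon$-measure at least $1-\varepsilon$. It therefore has $\mu$-measure one and contains $\F$. This proves \eqref{eq:eta}.

For the last assertion, fix $x$ and $\gamma$, and let $I(\eta)=\int_x^{\gamma x}\eta$. The random variables $u_A(\gamma x)$ and $u_A(x)$ have the same law, so for $\theta>0$ the difference
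\[
\log\bigl(u_A(\gamma x)+\theta\bigr)-\log\bigl(u_A(x)+\theta\bigr)
\]
has mean zero. Its absolute value is at most $C_1d(x,\gamma x)$, and it tends to $I(\eta_A)$ as $\theta\to0$. Hence $\int I\,d\mu_\varepsilon=0$, and so $\int I\,d\mu=0$. If $\F$ consisted of a single form $d\log u$, this would give $u(\gamma x)=u(x)$ for all $x$ and $\gamma$. Then $u$ would descend to $M$, and $0=\int_M\Delta u=c\int_Mu>0$, a contradiction.
\end{proof}

From now on $\mu$ and $\F$ are as in Proposition~\ref{prop:forms}, and $\eta\in\F$. We write $F\simeq F'$ if $F-F'$ is the divergence of a natural vector field. Taking the divergences of
\[
\Ricz(\eta)-\tfrac{n-2}{2n}R\eta,\qquad \nabla_\eta\eta-(\dvg\eta)\eta,\qquad |\eta|^2\eta,
\]
we obtain, respectively,
\begin{equation}\label{eq:parts}
\begin{aligned}
\langle\Ricz,\nabla\eta\rangle&\simeq\tfrac{n-2}{2n}R\dvg\eta,\\
|\nabla\eta|^2&\simeq(\dvg\eta)^2-\Ric(\eta,\eta),\\
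\nabla\eta(\eta,\eta)&\simeq-\tfrac12|\eta|^2\dvg\eta.
\end{aligned}
\end{equation}
The next identity is our version of the square identity of \cite[Prop.~3.4]{WW}.

\begin{proposition}\label{prop:square}
Let $n=3$ and $c=\bar R>0$, and put $P=(\nabla\eta-\frac12\eta\otimes\eta)^\circ$. Then
\begin{equation}\label{eq:square}
\int_M|\Ricz|^2\dv-\frac16\bar R^2\vol(g)=\int_M\E\,|\Ricz-P|^2\dv .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:parts} and \eqref{eq:eta},
\begin{align*}
2\langle\Ricz,P\rangle&=2\langle\Ricz,\nabla\eta\rangle+\tfrac13R|\eta|^2-\Ric(\eta,\eta)
\simeq\tfrac13cR-\Ric(\eta,\eta),\\[2pt]
|P|^2&=|\nabla\eta|^2-\nabla\eta(\eta,\eta)+\tfrac14|\eta|^4-\tfrac13\bigl(\dvg\eta-\tfrac12|\eta|^2\bigr)^2\\
&\simeq\tfrac16\bigl(\dvg\eta+|\eta|^2\bigr)\bigl(4\dvg\eta+|\eta|^2\bigr)-\Ric(\eta,\eta)\\
&=\tfrac16c\,(c+3\dvg\eta)-\Ric(\eta,\eta)\simeq\tfrac16c^2-\Ric(\eta,\eta).
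\end{align*}
Hence $|\Ricz-P|^2\simeq|\Ricz|^2-\frac13cR+\frac16c^2$. Now apply Lemma~\ref{lem:stokes}(a).
\end{proof}

\section{Three-dimensional case: Proof of Theorem~\ref{thm:A}}\label{sec:three}

By Perelman's elliptization theorem (see \cite{MT}), a closed connected three-manifold with finite fundamental group is diffeomorphic to a spherical space form. Such a manifold is automatically orientable, since otherwise $\chi=0$ and $b_3=0$ would force $b_1>0$. Under the hypotheses of Theorem~\ref{thm:A}, $\Gamma$ is therefore infinite, and \eqref{eq:main} follows from \eqref{eq:square}.

For the equality case we rescale so that $c=\bar R=4$. We need two lemmas.

\begin{lemma}\label{lem:QE}
If equality holds in \eqref{eq:main}, then every $\eta\in\F$ satisfies
\begin{equation}\label{eq:QE}
\Ric=\nabla\eta-\tfrac12\eta\otimes\eta+2g,\qquad R=10-\tfrac32|\eta|^2 .
\end{equation}
\end{lemma}

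\begin{proof}
Write $q=|\eta|^2$, so that $\dvg\eta=4-q$. By \eqref{eq:square} and Lemma~\ref{lem:stokes}(b), $\Ricz=P$. Thus
\[
\Ric=\nabla\eta-\tfrac12\eta\otimes\eta+(2+\psi)g,
\]
where the natural function $\psi$ is determined by the trace $R=10-\frac32q+3\psi$. In particular $\Ric(\eta)=\frac12dq+(2+\psi-\frac12q)\eta$. By \eqref{eq:bochner},
\[
\dvg\Ric=-dq+\Ric(\eta)-\tfrac12(4-q)\eta-\tfrac14dq+d\psi=-\tfrac34dq+\psi\eta+d\psi .
\]
This equals $\frac12dR=-\frac34dq+\frac32d\psi$, so $d\psi=2\psi\eta$. Consequently $\dvg(\psi^2\eta)=(4+3q)\psi^2$, and Lemma~\ref{lem:stokes} gives $\psi=0$.
\end{proof}

\begin{lemma}\label{lem:surface}
Let $(\Sigma,h)$ be a complete connected surface with bounded Gauss curvature $K$. If a positive function $w$ satisfies $\nabla^2w=(2-K)w\,h$, then $K\equiv2$.
\end{lemma}

\begin{proof}
Passing to a cover, we may assume that $\Sigma$ is oriented, with complex structure $J$. Put $\kappa=(2-K)w$. Formula \eqref{eq:bochner} for $dw$ reads $d\kappa=2\,d\kappa+K\,dw$, which simplifies to $dK=2\,d\log w$. After multiplying $w$ by a constant, we have
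\[
K=2+2\log w,\qquad \kappa=-2w\log w .
\]
In particular $\log w$ is bounded. If $w$ is constant, then $\kappa=0$ and $K=2$.

Suppose that $w$ is not constant. Choose a unit-speed geodesic $\sigma\colon\R\to\Sigma$ with $\sigma'(0)=\nabla w/|\nabla w|$, and put $y=w\circ\sigma$. Since $\nabla^2w=\kappa h$, the function $\langle\nabla w,J\sigma'\rangle$ is constant, hence zero. So $\nabla w=y'\sigma'$ along $\sigma$. Also $y''=-2y\log y$, so the energy
\[
(y')^2+V(y),\qquad V(y)=2y^2\log y-y^2,
\]
is constant. The function $V$ strictly decreases on $(0,1]$ and strictly increases on $[1,\infty)$. As $y'(0)>0$, the energy exceeds $V(1)$.

If $y'$ were positive on a half-line, then $y$ would tend to a positive limit there. Then $y'$ and $y''$ would also converge, necessarily to $0$. The limit of $y$ would be $1$ and the energy would be $V(1)$, which is false. Hence $y'$ has consecutive zeros $t_0<0<t_1$. The values $y_i=y(t_i)$ satisfy $y_0<y_1$ and $V(y_0)=V(y_1)$, so $y_0<1<y_1$.

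The vector field $J\nabla w$ has covariant derivative $\kappa J$, so it is Killing, and it vanishes at $x_i=\sigma(t_i)$. Its flow $\Phi_t$ rotates $T_{x_i}\Sigma$ by the angle $t\kappa(x_i)$. An isometry is determined by its differential at a fixed point. Thus, for each $i$, $\Phi_t$ is the identity if and only if $t\kappa(x_i)\in2\pi\mathbb Z$. It follows that $|\kappa(x_0)|=|\kappa(x_1)|$, that is,
\[
y_1\log y_1=-y_0\log y_0=:m .
\]
Now $V(y_1)=V(y_0)$ reads $2my_1-y_1^2=-2my_0-y_0^2$, so $2m=y_1-y_0$. The positive number $s=\log(y_1/y_0)$ then satisfies
\[
s=\frac m{y_1}+\frac m{y_0}=\frac12\Bigl(\frac{y_1}{y_0}-\frac{y_0}{y_1}\Bigr)=\sinh s,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of the equality case in Theorem~\ref{thm:A}]
On $\Sph^2(a)\times\R$ the scalar curvature is constant and $|\Ricz|^2=\frac16R^2$, so equality holds.

Assume now that equality holds. For $\eta=d\log u\in\F$, the function $w=u^{-1/2}$ has Hessian $-\frac w2(\nabla\eta-\frac12\eta\otimes\eta)$. By \eqref{eq:QE} it solves the linear equation
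\begin{equation}\label{eq:hess}
\nabla^2w=wQ,\qquad Q:=g-\tfrac12\Ric .
\end{equation}
Since $\F$ has at least two elements, \eqref{eq:hess} has two linearly independent positive solutions $w_1,w_2$ on $\Mt$.

Fix $x\in\Mt$, scale so that $w_1(x)=w_2(x)$, and put $v=w_1-w_2\not\equiv0$. Along each geodesic, \eqref{eq:hess} is a linear second-order ordinary differential equation, so $v$ and $dv$ have no common zero. Hence the component $\Sigma$ of $\{v=0\}$ through $x$ is a complete surface with unit normal $\nu=\nabla v/|\nabla v|$. It is totally geodesic, because $\nabla^2v=0$ on it. Its Gauss curvature $K$ is therefore a sectional curvature of $g$, and is bounded.

Differentiating $\nabla^2v=vQ$ at a point of $\Sigma$ gives $\Rm(X,Y)\nabla v=dv(X)QY-dv(Y)QX$. For a unit vector $e$ tangent to $\Sigma$, this yields
\begin{equation}\label{eq:mixed}
\Rm(e,\nu)\nu=-Qe .
\end{equation}
Thus $\Ric(e,e)=K-Q(e,e)$. By definition $\Ric(e,e)=2-2Q(e,e)$, so $Q(e,e)=2-K$. Lemma~\ref{lem:surface} now applies to $w_1|_\Sigma$ and gives $K=2$.

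It follows that $Q(e,e)=0$, and \eqref{eq:mixed} gives $Q(e,\nu)=0$ and $\Ric(\nu,\nu)=0$. So the Ricci eigenvalues at the arbitrary point $x$ are $2,2,0$. Hence $R\equiv4$, and by \eqref{eq:QE} and \eqref{eq:eta} any $\eta\in\F$ has $|\eta|^2=4$ and $\dvg\eta=0$. By \eqref{eq:bochner},
\[
0=\tfrac12\Delta|\eta|^2=|\nabla\eta|^2+\Ric(\eta,\eta)\ge|\nabla\eta|^2 .
\]
Thus $\eta$ is a nonzero parallel form, and $g$ is locally the product of a line and a surface. The Ricci eigenvalues show that the surface has curvature $2$.
\end{proof}

\section{Four-dimensional case: Proof of Theorem~\ref{thm:B}}\label{sec:four}

\begin{proof}[Proof of the inequality]
Apply Proposition~\ref{prop:forms} with $c=\bar R/6$, and put $P=2(\nabla\eta-\eta\otimes\eta)^\circ$. By \eqref{eq:parts} and \eqref{eq:eta},
\begin{align*}
2\langle\Ricz,P\rangle&=4\langle\Ricz,\nabla\eta\rangle+R|\eta|^2-4\Ric(\eta,\eta)\simeq cR-4\Ric(\eta,\eta),\\
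|P|^2&=4|\nabla\eta|^2-8\nabla\eta(\eta,\eta)+4|\eta|^4-\bigl(\dvg\eta-|\eta|^2\bigr)^2\simeq3c^2-4\Ric(\eta,\eta).
\end{align*}
Lemma~\ref{lem:stokes}(a) gives
\[
\int_M|\Ricz|^2\dv-\frac1{12}\bar R^2\vol(g)=\int_M\E\,|\Ricz-P|^2\dv\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the equality statement]
By the Chern--Gauss--Bonnet formula, $\int_M(|\Ricz|^2-\frac1{12}R^2)\dv$ is conformally invariant. Its integrand vanishes on $\Sph^3\times\R$, so the stated conditions imply equality in \eqref{eq:main4}.

Conversely, assume equality and let $\eta=d\log u\in\F$. The trace-free Ricci tensor of $u^2g$ is $\Ricz-P=0$, so its scalar curvature $u^{-2}(R-\bar R)$ is constant. Since $R-\bar R$ vanishes somewhere, $R\equiv\bar R$ and $u^2g$ is Ricci-flat.

Take two distinct forms $d\log u_1,d\log u_2\in\F$, and put $\hat g=u_1^2g$ and $f=u_1/u_2$. Both $\hat g$ and $f^{-2}\hat g$ are Ricci-flat, so $\hat\nabla^2f=\lambda\hat g$ for a function $\lambda$, which is constant by \eqref{eq:bochner}. Hence the curvature tensor of $\hat g$ annihilates $\hat\nabla f$. As $f$ is not constant, this Hessian equation also shows that its critical points are isolated. Away from them, the curvature of $\hat g$ is a Ricci-flat curvature tensor on the three-dimensional space $(\hat\nabla f)^\perp$, and so it vanishes. Thus $g$ is locally conformally flat, and all the metrics $u^2g$ are flat.

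Let $D\colon\Mt\to\Sph^4$ be a conformal developing map, with holonomy group $H$. By Liouville's theorem, $u^2g$ is a constant multiple of the pull-back by $D$ of the stereographic flat metric on $\Sph^4\setminus\{z\}$, for a unique $z=z(\eta)\notin D(\Mt)$. The map $z\colon\F\to\Sph^4$ is continuous, injective and equivariant. So $z_*\mu$ is an $H$-invariant probability measure whose support $z(\F)$ has at least two points.

We finish with a standard argument of Furstenberg~\cite{Fu}. If $H$ had compact closure, it would preserve a round metric, and $\pi_1(M)$ would be finite. So $H$ contains a divergent sequence. Write its terms as $k_ja_jk_j'$, with $k_j,k_j'\in O(5)$ and dilations $a_j$. We see that a subsequence converges pointwise on $\Sph^4$ to a map with at most two values. By invariance and dominated convergence, these values carry $z_*\mu$. Hence $z(\F)$ consists of exactly two points, which we place at $0$ and $\infty$. The map $D$ omits them, and $H$ preserves the pair. Every M\"obius map preserving $\{0,\infty\}$ is an isometry of the cylinder $(\R^4\setminus\{0\},|x|^{-2}|dx|^2)$. The pull-back of this metric by $D$ therefore descends to the required metric in $[g]$.
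\end{proof}

\end{document}
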